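\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=0.12\paperwidth,vmargin=0.16\paperwidth]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\rO}{{\rm O}}
\newcommand{\ro}{{\rm o}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\bfseries The limiting power spectrum of the circular ensembles\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The power spectrum of a circular ensemble is the Fourier sum formed from the covariances of its ordered eigen-angles. Riser and Kanzieper for $\beta=2$, and then Forrester and Witte for $\beta=1$ and $4$, expressed its large $N$ limit as a single, conditionally convergent, integral of the generating function for the number of eigenvalues in an interval. Both derivations draw on the asymptotics of Toeplitz determinants with merging singularities. We give an elementary proof, valid for all $\beta>0$ and all frequencies $0<\omega\le\pi$. It rests on a linear differential equation in the length of the interval, which the Pr\"ufer phase averages satisfy exactly for each $N$. With this equation the tail of the integral is controlled by integration by parts. The same working proves that the limiting power spectrum is asymptotic to $1/(\pi\beta|\omega|)$ as $\omega\to0$.
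\end{abstract}

\vspace{2em}

\section{Introduction}
Dyson's circular ensembles \cite{Dy62} are the cases $\beta=1,2$ and $4$ of the circular $\beta$ ensemble, in which $N$ angles have probability density function proportional to $\prod_{j<k}|e^{i\theta_k}-e^{i\theta_j}|^\beta$. One way to measure the fluctuations of such a spectrum is to read the ordered levels as a time series and compute its power spectrum. This was done by Odlyzko \cite{Od87} for the spacings of the Riemann zeros, and by Rela\~no et al.~\cite{RGMRF02}, who proposed $1/f$ behaviour at low frequency as a signature of quantum chaos. With the ordering $0<\theta_1<\dots<\theta_N<2\pi$ and the scaled levels $X_l=N\theta_l/2\pi$, the statistic is
\begin{equation}\label{1.1}
S_{N,\beta}(\omega)=\frac1N\sum_{l,m=1}^N{\rm cov}(X_l,X_m)\,e^{i\omega(l-m)}.
\end{equation}
It is even and $2\pi$-periodic. Throughout we take $0<\omega\le\pi$ and write $z=e^{i\omega}$.

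Let $\cN(s)$ be the number of scaled levels in $(0,s)$, and let
\begin{equation}\label{1.2}
\cE_{N,\beta}(s)=\E\,z^{\cN(s)},\qquad \cE_{\infty,\beta}(s)=\lim_{N\to\infty}\cE_{N,\beta}(s).
\end{equation}
The limit exists because the scaled levels converge in law to a translation invariant point process. This is classical for $\beta=1,2,4$ \cite{Fo10}, and is due to Killip and Stoiciu \cite{KS09} for general $\beta$. Our subject is the formula
\begin{equation}\label{1.3}
S_{\infty,\beta}(\omega):=\lim_{N\to\infty}S_{N,\beta}(\omega)=\frac1{2\sin^2(\omega/2)}\,\re\int_0^\infty\cE_{\infty,\beta}(s)\,ds .
\end{equation}
It was found by Riser and Kanzieper \cite{RK23} for $\beta=2$ and $\omega<\pi$. Forrester and Witte \cite[Prop.~3.1]{FW24} extended it to $\beta=1$ and $4$, and expected it to hold for all $\beta>0$. It is the source of their Fredholm determinant and Painlev\'e evaluations of $S_{\infty,\beta}$. They also deduced from it that $S_{\infty,\beta}(\omega)\sim1/(\pi\beta\omega)$ as $\omega\to0^+$, on the assumption that the integrand may be replaced by its large $s$ form.

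The difficulty in (\ref{1.3}) is the tail of the integral. For $\omega<\pi$ the large $s$ form of the integrand is proportional to $e^{i\omega s}s^{-\omega^2/(\pi^2\beta)}$, which is not absolutely integrable in any of Dyson's cases. Cancellation must therefore be exhibited, uniformly in $N$. In \cite{RK23} this is done using the Riemann--Hilbert analysis by Claeys and Krasovsky \cite{CK15} of Toeplitz determinants with merging Fisher--Hartwig singularities. The argument of \cite{FW24} appeals to a Gaussian fluctuation formula whose error term also comes from \cite{CK15}, and to the inter-relations between the three ensembles as used in \cite{CL95,OR10}. For general $\beta$, asymptotic formulas for the generating function have recently been obtained for a fixed arc and small $\omega$ \cite{CMNN26}, and for the limiting process \cite{Ni26}. These do not by themselves give the uniform cancellation.

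Here we prove (\ref{1.3}) for all $\beta>0$ without any asymptotic formula for the integrand. Besides the existence of the limit in (\ref{1.2}), the one result that we quote is the Killip--Nenciu description of the ensemble by independent random variables, recalled in Section \ref{S2.1}. In Section \ref{S2.2} we show, by induction on $N$, that averages of the associated phase function satisfy the differential equation (\ref{2.11}). The tail is bounded in Section \ref{S3.1} by integrating this equation by parts, and (\ref{1.3}) follows as Proposition \ref{P3.1}. The small $\omega$ law is proved in Section \ref{S3.2}, and the explicit forms for Dyson's cases are recorded in Section \ref{S3.3}.

\section{Exact formulas for finite $N$}
\subsection{Preliminaries}\label{S2.1}
The starting point, as in \cite{FW24}, is an identity of Riser and Kanzieper \cite[Cor.~3.3]{RK23}. We include a short derivation.

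\begin{lemma}\label{L1}
Let $I_{N,q}=\int_0^{N/2}(s/N)^q\,\cE_{N,\beta}(s)\,ds$ for $q=0,1$. Then
\begin{equation}\label{2.1}
|1-z|^2S_{N,\beta}(\omega)=2\re\big(I_{N,0}-I_{N,1}+z^N\overline{I_{N,1}}\big)-\frac1N\big|I_{N,0}+z^N\overline{I_{N,0}}\big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\cN(s)$ is a step function,
\[
Y:=\int_0^Nz^{\cN(s)}\,ds=Nz^N+(1-z)\sum_{l=1}^Nz^{l-1}X_l ,
\]
and so $N|1-z|^2S_{N,\beta}(\omega)=\E|Y|^2-|\E Y|^2$. We have $\E Y=\int_0^N\cE_{N,\beta}(s)\,ds$, while rotation invariance gives
\[
\E|Y|^2=2\re\int_0^N(N-s)\,\cE_{N,\beta}(s)\,ds,\qquad \cE_{N,\beta}(N-s)=z^N\overline{\cE_{N,\beta}(s)} .
\]
The last relation folds both integrals onto $(0,N/2)$, and the result is (\ref{2.1}).
\end{proof}

Next we recall the Pr\"ufer phase. For $\gamma$ in the open unit disk put
\begin{equation}\label{2.2}
K(u)=\frac{1-|\gamma|^2}{|1-\gamma e^{iu}|^2},\qquad
y(x;\gamma)=\int_0^xK(u)\,du=x+2\im\log\frac{1-\gamma}{1-\gamma e^{ix}} .
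\end{equation}
The map $x\mapsto y(x;\gamma)$ is increasing and fixes each point of $2\pi\Z$. For $a>0$ consider the probability density function on the disk
\begin{equation}\label{2.3}
\frac a\pi\,(1-|\gamma|^2)^{a-1}.
\end{equation}
Let $\gamma_1,\gamma_2,\dots$ be independent, with $\gamma_k$ distributed by (\ref{2.3}) for $a=\beta k/2$, and define
\begin{equation}\label{2.4}
\psi_1(\theta)=\theta,\qquad\psi_{k+1}(\theta)=\theta+y(\psi_k(\theta);\gamma_k).
\end{equation}
Each $\psi_k$ is continuous and increasing, with $\psi_k(0)=0$ and $\psi_k(2\pi)=2\pi k$. The matrix model of Killip and Nenciu, in the form given to it by Killip and Stoiciu (whose index is one less than ours), is the following statement.

\begin{prop}\label{P2.1}
{\rm(\cite{KN04}, \cite[\S2]{KS09})} Let $\eta$ be uniform on $[0,2\pi)$ and independent of the $\gamma_k$. The solutions $\theta\in(-\pi,\pi)$ of $\psi_N(\theta)\in\eta+2\pi\Z$ are distributed as the $N$ angles of the circular $\beta$ ensemble.
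\end{prop}

Suppose that $\psi_N(\theta)=2\pi(n+u)$, with $n$ an integer and $0\le u<1$. On averaging over $\eta$, the arc $(0,\theta)$ contains $n+1$ angles with probability $u$, and $n$ angles otherwise. Let $g$ be the piecewise linear interpolation of the values $g(2\pi n)=z^n$, $n\in\Z$. It follows that
\begin{equation}\label{2.5}
\cE_{N,\beta}(s)=\E\,g\big(\psi_N(2\pi s/N)\big),\qquad0\le s\le N/2 .
\end{equation}

\subsection{A differential equation in the arc length}\label{S2.2}
Let $\cD$ be the class of functions $h\in C^1(\mathbb R)$ which are $C^2$ off $2\pi\Z$, and for which $\sin(x/2)h''(x)$ is bounded on bounded sets. The products $(1-\cos x)h''$ and $(\sin x)h''$ are given the value $0$ on $2\pi\Z$. We first consider a single step of the recursion (\ref{2.4}).

\begin{lemma}\label{L2}
Let $\gamma$ have the density {\rm(\ref{2.3})}, and put $Ph(x)=\E\,h(y(x;\gamma))$. If $h$ is smooth, then $Ph\in\cD$ and
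\begin{align}
(1-\cos x)(Ph)''&=P\big[(1-\cos x)h''\big],\label{2.6}\\
a(Ph)'-(\sin x)(Ph)''&=P\big[ah'+(\sin x)h''\big].\label{2.7}
\end{align}
\end{lemma}

\begin{proof}
We may take $h$ real. Write $w=e^{ix}$ and $y=y(x;\gamma)$, and note that $|y-x|\le2\pi$. By (\ref{2.2}), $e^{iy}=\frac{(1-\gamma)(w-\bar\gamma)}{(1-\bar\gamma)(1-\gamma w)}$. Hence
\begin{equation}\label{2.8}
1-e^{iy}=\frac{(1-w)(1-|\gamma|^2)}{(1-\bar\gamma)(1-\gamma w)},\qquad 1-\cos y=K(0)K(x)(1-\cos x),
\end{equation}
where the second formula comes from the squared modulus of the first.

The Poisson kernel has mean $\E K(u)=1$, so Fubini's theorem shows that $Ph$ is an indefinite integral of $\E[K(x)h'(y)]$. The substitution $\gamma\mapsto\bar\gamma\bar w$ preserves (\ref{2.3}) and replaces $K(u)$ by $K(x-u)$. It therefore fixes $y$, and exchanges $K(x)$ with $K(0)$. Thus
\begin{equation}\label{2.9}
(Ph)'=\E[K(0)h'(y)],\qquad(Ph)''=\E[K(0)K(x)h''(y)]\quad(x\notin2\pi\Z).
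\end{equation}
The second differentiation, and the continuity of both expressions, follow by dominated convergence, as $K(0)K(x)\le1/\sin^2(x/2)$ by (\ref{2.8}). The same bound shows that $|\sin(x/2)|K(0)K(x)\le\sqrt{K(0)K(x)}$, which has mean at most $1$. So $Ph\in\cD$, and (\ref{2.6}) is immediate from (\ref{2.8}) and (\ref{2.9}).

For (\ref{2.7}) we integrate $\partial_\gamma\big[(1-|\gamma|^2)^ah'(y)/(1-\bar\gamma)\big]$ over the disk. Since $\partial_\gamma y=\frac{i(1-w)}{(1-\gamma)(1-\gamma w)}$, this and (\ref{2.8}) give
\begin{equation}\label{2.10}
a\,\E\Big[\frac{\bar\gamma}{1-\bar\gamma}\,h'(y)\Big]=\E\Big[\frac{i(1-e^{iy})}{1-\gamma}\,h''(y)\Big].
\end{equation}
There is no boundary term, and both averages converge absolutely, because the mean of $|1-\gamma|^{-1}$ over $|\gamma|=r$ grows only logarithmically as $r\to1$. Now take twice the real part. On the left, $2\re\frac{\bar\gamma}{1-\bar\gamma}=K(0)-1$. On the right, writing $\frac2{1-\gamma}=1+\frac{1+\gamma}{1-\gamma}$ and using (\ref{2.8}),
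\[
2\re\frac{i(1-e^{iy})}{1-\gamma}=\sin y+K(0)\,\frac{\re\big[i(1-w)(1+\gamma)(1-\bar\gamma\bar w)\big]}{|1-\gamma w|^2}=\sin y+K(0)K(x)\sin x .
\]
In view of (\ref{2.9}), the resulting identity is (\ref{2.7}).
\end{proof}

\begin{prop}\label{P2.2}
Let $c_\theta(x)=\cot(\theta/2)(1-\cos x)-\sin x$. For $\beta>0$, $N\ge1$ and $h\in\cD$,
\begin{equation}\label{2.11}
\frac d{d\theta}\,\E\,h(\psi_N(\theta))=\E\Big[Nh'+\frac2\beta\,c_\theta h''\Big](\psi_N(\theta)),
\end{equation}
in the sense that the integrated equation holds on every compact subinterval of $0<\theta<2\pi$.
\end{prop}

\begin{proof}
For any given $N$ it suffices to treat $h(x)=e^{i\mu x}$ with $\mu$ real. Indeed, as $\psi_N$ is bounded we may suppose that $h$ has compact support, and Fourier inversion then covers smooth $h$. For $h\in\cD$, let $h_\epsilon$ be its mollification at scale $\epsilon$, and let $d$ be the distance from $x$ to $2\pi\Z$. Then $h_\epsilon''(x)=\rO(1/d)$ uniformly in $\epsilon$: this follows from the definition of $\cD$ when $d>2\epsilon$, and from $h_\epsilon''=\rO(1/\epsilon)$ otherwise. As $c_\theta(x)=\rO(d)$, bounded convergence carries (\ref{2.11}) from $h_\epsilon$ to $h$.

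We now use induction on $N$. From $c_\theta(x)=\big(\cos\frac\theta2-\cos(x-\frac\theta2)\big)/\sin\frac\theta2$ we read off that
\[
c_\theta(x+\theta)=\cot(\theta/2)(1-\cos x)+\sin x .
\]
In particular $c_\theta(\theta)=0$, which is the case $N=1$. Also, for $a=\beta N/2$, the two identities of Lemma \ref{L2} combine to give
\[
N(Ph)'+\frac2\beta\,c_\theta(x)(Ph)''=P\Big[Nh'+\frac2\beta\,c_\theta(x+\theta)h''\Big].
\]
By (\ref{2.4}), $\E\,Pf(\psi_N)=\E f(\psi_{N+1}-\theta)$ for continuous $f$. For $h(x)=e^{i\mu x}$ we thus have $\E\,h(\psi_{N+1})=e^{i\mu\theta}\,\E\,Ph(\psi_N)$. The induction hypothesis, applied to $Ph\in\cD$, yields
\begin{align*}
\frac d{d\theta}\,\E\,h(\psi_{N+1})&=\E\,h'(\psi_{N+1})+e^{i\mu\theta}\,\E\,P\Big[Nh'+\frac2\beta\,c_\theta(x+\theta)h''\Big](\psi_N)\\
&=\E\Big[(N+1)h'+\frac2\beta\,c_\theta h''\Big](\psi_{N+1}).\qedhere
\end{align*}
\end{proof}

\begin{remark}
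The scaled $N\to\infty$ form of (\ref{2.11}) is known. It follows from It\^o's formula and the scale invariance of the diffusion of \cite{KS09}. Qu and Valk\'o \cite{QV25} obtain it in this way for $h(x)=e^{ikx}$ with $k$ an integer, in the more general Hua--Pickrell setting, and use it to prove decay of the pair correlation. The vanishing of the second order coefficient at the angle relevant to counting, on which we rely below, is exploited for the limiting diffusions in \cite{Ni26}. We are not aware of an earlier statement for finite $N$. In that case (\ref{2.11}) is not a diffusion equation, since $c_\theta(x)<0$ for $0<x<\theta$.
\end{remark}

\section{The large $N$ limit of the power spectrum}
\subsection{The integral formula}\label{S3.1}
Put $t=N\theta$, restricted from now on to $0<t\le\pi N$, and write $\langle h\rangle_t=\E\,h(\psi_N(t/N))$. Then (\ref{2.5}) reads $\cE_{N,\beta}(s)=\langle g\rangle_{2\pi s}$, and (\ref{2.11}) becomes
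\begin{equation}\label{3.1}
\frac d{dt}\langle h\rangle_t=\langle h'\rangle_t+\langle b_th''\rangle_t,\qquad b_t(x)=\kappa(t)(1-\cos x)-\lambda\sin x,
\end{equation}
where $\lambda=2/(\beta N)$ and $\kappa(t)=\lambda\cot(t/2N)$. Uniformity in $N$ will come from the bounds
\begin{equation}\label{3.2}
0\le\kappa(t)\le\frac4{\beta t},\qquad|\kappa'(t)|\le\frac{\pi^2}{\beta t^2},\qquad0<\lambda\le\frac{2\pi}{\beta t}.
\end{equation}

Let $\cQ$ be the class of continuous functions $h$ which are smooth on $[0,2\pi]$ and satisfy $h(x+2\pi)=zh(x)$. It contains $g$. Because $z\ne1$, each $h\in\cQ$ has a bounded antiderivative $H\in\cQ\cap\cD$, and (\ref{3.1}) applied to $H$ gives
\begin{equation}\label{3.3}
\langle h\rangle_t=\frac d{dt}\langle H\rangle_t-\langle b_th'\rangle_t,\qquad H(x)=\frac1{z-1}\int_x^{x+2\pi}h(u)\,du .
\end{equation}
In particular, with $G$ denoting this antiderivative of $g$,
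\begin{equation}\label{3.4}
\int_T^{T'}\langle g\rangle_t\,dt=\langle G\rangle_{T'}-\langle G\rangle_T-\int_T^{T'}\langle b_tg'\rangle_t\,dt,\qquad0<T\le T'\le\pi N .
\end{equation}
The next two lemmas show that the terms on the right are small when $T$ is large.

\begin{lemma}\label{L3}
The last integral in {\rm(\ref{3.4})} is $\rO(1/T)$, with a constant depending only on $\beta$.
\end{lemma}

\begin{proof}
We have $b_tg'=\kappa h_1-\lambda h_2$, where $h_1=(1-\cos x)g'$ and $h_2=(\sin x)g'$. The step function $g'$ jumps only where these trigonometric factors vanish, so $h_1,h_2\in\cQ$. From $|g'|=|z-1|/2\pi$ we get $|H_j|\le2$ and $|h_j'|\le1$. With $\rho$ standing for $\kappa$ or $\lambda$, (\ref{3.3}) gives
\[
\int_T^{T'}\rho\,\langle h_j\rangle_t\,dt=\Big[\rho\,\langle H_j\rangle_t\Big]_T^{T'}-\int_T^{T'}\big(\rho'\langle H_j\rangle_t+\rho\,\langle b_th_j'\rangle_t\big)\,dt .
\]
By (\ref{3.2}) the boundary terms are $\rO(1/T)$, and the integrand on the right is $\rO(1/t^2)$.
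\end{proof}

\begin{lemma}\label{L4}
We have $\langle G\rangle_t\to0$ as $t\to\infty$, uniformly in $N\ge t/\pi$.
\end{lemma}

\begin{proof}
The function $e^{-i\omega x/2\pi}G(x)$ is continuous and periodic, and so is a uniform limit of trigonometric polynomials. As $\omega/2\pi\notin\Z$, it is enough to prove the claim with $G$ replaced by $e^{i\mu x}$, for a fixed real $\mu\ne0$.

As usual in the method of averaging, we remove the oscillating part of $b_t$ by a small correction to the test function. Let $B_t(x)=\kappa(t)\sin x-\lambda\cos x$, so that $b_t+\partial_xB_t=\kappa(t)$, and put
\[
F(t)=\big\langle(1-\mu^2B_t)e^{i\mu x}\big\rangle_t=\langle e^{i\mu x}\rangle_t+\rO(1/t).
\]
By (\ref{3.1}) and (\ref{3.2}),
\[
F'=i\mu F-\mu^2\big\langle(b_t+\partial_xB_t)e^{i\mu x}\big\rangle_t+\rO(1/t^2)=(i\mu-\mu^2\kappa)F+\rO(1/t^2),
\]
with constants independent of $N$. Solving this equation on $[\sqrt t,t]$, and using $\kappa\ge0$, we find for $t\ge1$ that
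\[
|F(t)|\le|F(\sqrt t)|\exp\Big(-\mu^2\int_{\sqrt t}^t\kappa(u)\,du\Big)+\rO(t^{-1/2}).
\]
Here $F(\sqrt t)$ is bounded, and the integral equals $\frac4\beta\log\frac{\sin(t/2N)}{\sin(\sqrt t/2N)}\ge\frac4\beta\log\frac{2\sqrt t}\pi$.
\end{proof}

We can now prove \cite[Prop.~3.1]{FW24}, for general $\beta$.\footnote{In the arXiv text of \cite{FW24} the first limit in (\ref{3.5}) is printed with an extra factor $1/2\pi$. That this is a misprint is seen from the formula for $S_{\infty,\beta}$ which follows it, and which agrees with (\ref{1.3}).}

\begin{prop}\label{P3.1}
Let $\beta>0$ and $0<\omega\le\pi$. The improper integral of $\cE_{\infty,\beta}$ over $(0,\infty)$ converges, and
\begin{equation}\label{3.5}
\lim_{N\to\infty}I_{N,0}=\int_0^\infty\cE_{\infty,\beta}(s)\,ds,\qquad\lim_{N\to\infty}I_{N,1}=0 .
\end{equation}
The limiting power spectrum exists and is given by {\rm(\ref{1.3})}.
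\end{prop}

\begin{proof}
By (\ref{3.4}), Lemmas \ref{L3} and \ref{L4}, and the bound $|\cE_{N,\beta}|\le1$, there is a bounded function $\delta(R)$, independent of $N$ and decreasing to zero as $R\to\infty$, such that
\[
\Big|\int_R^{R'}\cE_{N,\beta}(s)\,ds\Big|\le\delta(R),\qquad0\le R\le R'\le N/2 .
\]
On finite intervals we may let $N\to\infty$ by bounded convergence. So $\cE_{\infty,\beta}$ obeys the same bound, its improper integral converges, and $\limsup_N|I_{N,0}-\int_0^\infty\cE_{\infty,\beta}\,ds|\le2\delta(R)$ for every $R$. Moreover
\[
|I_{N,1}|=\frac1N\Big|\int_0^{N/2}\!\!\int_R^{N/2}\cE_{N,\beta}(s)\,ds\,dR\Big|\le\frac1N\int_0^{N/2}\delta(R)\,dR\to0 .
\]
This proves (\ref{3.5}). Substitution in (\ref{2.1}), where $|1-z|^2=4\sin^2(\omega/2)$, gives (\ref{1.3}).
\end{proof}

\subsection{The small $\omega$ form}\label{S3.2}
The bound in Lemma \ref{L3} does not depend on $\omega$. For this reason (\ref{3.4}) also determines the behaviour at low frequency.

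\begin{prop}\label{P3.2}
For every $\beta>0$, as $\omega\to0^+$,
\begin{equation}\label{3.6}
S_{\infty,\beta}(\omega)=\frac1{\pi\beta\omega}+\rO\big(|\log\omega|^{3/2}\big).
\end{equation}
\end{prop}

\begin{proof}
Put $\nu=\omega/2\pi$, $T=\nu^{-2}$ and $L=\log T$. Constants in $\rO(\cdot)$ depend only on $\beta$, while $\ro(1)$ refers to $N\to\infty$ with $\omega$ fixed. Note that $b_t(x)=\rO(\min(1,x)/t)$ for $x\ge0$. Taking first $h=x$ and then $h=x^2$ in (\ref{3.1}) therefore gives
\begin{equation}\label{3.7}
\langle x\rangle_t=t,\qquad\langle|b_t|\rangle_t=\rO\big(\min(1,1/t)\big),\qquad\langle(x-t)^2\rangle_t=2\int_0^t\langle b_u\rangle_u\,du=\rO\big(\log(2+t)\big).
\end{equation}
In particular (\ref{3.4}) holds on the whole range $(0,\pi N)$, where its left side is $2\pi I_{N,0}$.

We take the real part of this identity. The value $G(0)=\pi(z+1)/(z-1)$ is purely imaginary. For $2\pi n<x<2\pi(n+1)$ put $\hat x=(2n+1)\pi$, so that $\re g'(x)=-\frac1\pi\sin(\omega/2)\sin\nu\hat x$. Lemmas \ref{L3} and \ref{L4} then show that
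\begin{equation}\label{3.8}
2\pi\re I_{N,0}=\frac{\sin(\omega/2)}\pi\,J+\rO(\nu^2)+\ro(1),\qquad J=\int_0^T\langle b_t\sin\nu\hat x\rangle_t\,dt .
\end{equation}
The range $t<1$ contributes $\rO(\nu)$ to $J$, since $b_t\sin\nu\hat x=\rO(\nu x/t)$. On $1\le t\le T$ we have $\langle|\hat x-t|\rangle_t=\rO(L^{1/2})$ by (\ref{3.7}), so replacing $\hat x$ by $t$ changes $J$ by $\rO(\nu L^{3/2})$. Also $b_t=\frac4{\beta t}(1-\cos x)+\rO(1/N)$. Hence
\[
J=\frac4\beta\int_1^T\big(1-\langle\cos x\rangle_t\big)\frac{\sin\nu t}t\,dt+\rO(\nu L^{3/2})+\ro(1).
\]
By (\ref{3.1}), $\langle\cos x\rangle_t=\frac d{dt}\langle\sin x\rangle_t+\rO(1/t)$. The factor $t^{-1}\sin\nu t$ is $\rO(\nu)$ and its derivative is $\rO(\nu/t)$, so on integrating by parts the cosine term contributes $\rO(\nu L)$. What remains is the Dirichlet integral $\int_1^Tt^{-1}\sin\nu t\,dt=\pi/2+\rO(\nu)$. Thus $J=2\pi/\beta+\rO(\nu L^{3/2})+\ro(1)$. Letting $N\to\infty$ in (\ref{3.8}) and using Proposition \ref{P3.1}, we obtain
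\[
S_{\infty,\beta}(\omega)=\frac1{2\pi\beta\sin(\omega/2)}+\rO(L^{3/2}),
\]
which is equivalent to (\ref{3.6}).
\end{proof}

\begin{remark}
Under the assumption mentioned in the Introduction, \cite{FW24} also predicts a further singular term $\omega\log\omega/(\pi^3\beta^2)$, which for $\beta=2$ is established in \cite{RK23}. It lies inside the error term of (\ref{3.6}), and we make no claim about it.
\end{remark}

\subsection{The cases $\beta=1,2$ and $4$}\label{S3.3}
No integrability has been used so far. It enters only when the integrand of (\ref{1.3}) is to be evaluated. Let $D_\pm(s;\xi)=\det(\mathbb I-\xi\mathcal K_\pm)$, where $\mathcal K_\pm$ is the integral operator on $(0,s)$ with kernel
\[
\frac{\sin\pi(u-v)}{\pi(u-v)}\pm\frac{\sin\pi(u+v)}{\pi(u+v)} .
\]
The classical evaluations \cite[Eqns.~(8.129), (8.152) and (8.159)]{Fo10} are
\begin{align*}
\cE_{\infty,1}(s)&=\frac{D_+(s/2;1-z^2)+zD_-(s/2;1-z^2)}{1+z},\\
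\cE_{\infty,2}(s)&=D_+(s/2;1-z)\,D_-(s/2;1-z),\\
\cE_{\infty,4}(s)&=\tfrac12\big(D_+(s;1-z)+D_-(s;1-z)\big),
\end{align*}
the first being read as a limit at $z=-1$. Each of $D_\pm$ is a $\tau$-function of a Painlev\'e III$'$ system \cite[Eq.~(8.102)]{Fo10}. Inserting these formulas in (\ref{1.3}) gives the Fredholm determinant and Painlev\'e expressions for the limiting power spectra of Dyson's circular ensembles obtained in \cite{FW24}.

\end{document}
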